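\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\title[The a priori estimate for Weyl's problem]{An elementary proof of the a priori estimate for Weyl's problem in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lu's a priori estimate for strictly convex isometric embeddings of $(\mathbb{S}^2,g)$ into a Riemannian manifold $(N^3,\bar g)$. The total mean curvature is bounded by the volume of a thin outer collar. The pointwise curvature bound then follows from Stokes' formula for the connection form of the principal frame. As in Lu's theorem, this bound involves only three derivatives of the metrics and is independent of the position of the surface. Neither Heinz--Lewy theory nor quasi-local mass is used.
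\end{abstract}

\maketitle

\section{Introduction}

In 1916, Weyl \cite{W} asked whether every metric of positive curvature on $\mathbb{S}^2$ is induced by an embedding into $\mathbb{R}^3$. Affirmative answers were given by Nirenberg \cite{N} and Pogorelov \cite{P}, and the latter also treated curved ambient spaces. The central step in the continuity method is a bound for the second fundamental form. The classical maximum principle gives such a bound in terms of four derivatives of the metric; see Guan and Lu \cite{GLu} for warped products. Heinz \cite{H1,H2} showed that three derivatives are enough in $\mathbb{R}^3$.

For a general ambient manifold, Lu \cite{Lu} proved an estimate which involves three derivatives of the metrics and does not depend on where the surface lies. It is the closedness part of his embedding theorem, the openness part being due to Li and Wang \cite{LW}. His proof has two steps. First, the total mean curvature is bounded by embedding the surface into hyperbolic space and applying the quasi-local mass inequality of Wang--Yau \cite{WY}, Shi--Tam \cite{ST} and Mantoulidis--Miao \cite{MM}. Second, the conformal structure of the second fundamental form is uniformized, and the curvature is bounded by the Heinz--Lewy estimate for the Jacobian of a univalent solution of an elliptic system \cite[Theorem 8.3.2]{S}.

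The passage from an integral bound to a pointwise bound also appears in the work of Labourie \cite{La}, where it rests on pseudo-holomorphic curves. That method was taken up by Li \cite{Li}, and recently by Li and Su \cite{LS} for $C^{2,1}$ metrics and simply connected $N$ with $\sec_{\bar g}\le K_0<K_g$. For Hessian equations and for graphs in Euclidean space, there are now several proofs of Heinz's interior estimate. Among those allowing a Lipschitz or rougher right hand side, we mention the Moser iteration of Chen, Jian and Zhou \cite{CJZ} and the three-point maximum principle of Hung, Liu and Trudinger \cite{HLT}. These start from a solution with bounded gradient on a fixed ball, and such a graph representation is not known in advance here.

The purpose of this paper is to carry out both steps by direct arguments.

\medskip

Let $X$ be an isometric embedding of a surface $(\Sigma,g)$ into $(N^3,\bar g)$, with unit normal $\nu$. We write $R$ and $\bar R$ for the scalar curvatures of $g$ and $\bar g$, and $\overline{Ric}$ for the Ricci tensor of $\bar g$. The conventions for norms are given in section 2.

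\begin{theo}\label{thm-main}
Fix an integer $k\ge0$ and $0<\mu<1$. Let $(N^3,\bar g)$ be a Riemannian manifold, with or without boundary, and let $\Sigma$ be $\mathbb{S}^2$ or any other closed oriented surface. Let $X:(\Sigma,g)\to(N,\bar g)$ be a $C^3$ isometric embedding such that
\begin{align}\label{ellip}
R-\bar R(X)+2\overline{Ric}_X(\nu,\nu)\ge C_0>0\quad\text{on }\Sigma.
\end{align}
Then
\begin{align*}
\|D^2X\|_{C^{k,\mu}}\le C,
\end{align*}
where $C$ depends only on $k$, $\mu$, $C_0$, $\|g\|_{C^{k+3}}$ and $\|\bar g\|_{C^{k+3}}$. In particular, $C$ is independent of the position of $\Sigma$ in $N$.
\end{theo}

This contains \cite[Theorem 1.1]{Lu}. There $\Sigma$ is a sphere, $\partial N$ is minimal and $\bar R\ge-6\kappa^2$. These hypotheses serve the mass inequality and are not needed here. Nor do we need $\Sigma$ to enclose a region of $N$. The qualitative assumption $X\in C^3$ is the one made in the proof in \cite{Lu}.

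\medskip

Let us describe the proof and the origin of its ideas. In a small ball of $N$, each sheet of $\Sigma$ bounds a convex set, by the local-to-global argument of Tietze and Nakajima (see Karcher \cite{K} for Riemannian manifolds). The outer normals of the sheet therefore do not meet for a definite time, and Steiner's volume formula bounds the total mean curvature.

Where the larger principal curvature $\kappa_1$ is big, the Codazzi equation expresses the connection form $\omega$ of the principal frame through $d\kappa_1$. This relation goes back to Hilbert \cite{Hi}, and Labourie \cite{La} uses a version of it. Differentiating it would cost a fourth derivative of the metrics. We integrate it over the set $\{\kappa_1>t\}$ instead, which gives an energy inequality for $\log\kappa_1$. A Sobolev inequality with the mean curvature as weight and De Giorgi's level set argument finish the proof. Combining an energy inequality with a Sobolev inequality adapted to the solution is a familiar strategy; see Warren and Yuan \cite{WaY}, and Tian and Wang \cite{TW} for related inequalities. The one we need takes a single integration by parts. It is modelled on the Gagliardo--Nirenberg proof, read in partial Legendre coordinates.

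No elliptic theory enters the curvature bound. Linear estimates are used only at the end, when the equation is already uniformly elliptic.

\medskip

Section 2 contains the conventions and the textbook facts that we quote. The total mean curvature is estimated in section 3. In section 4 we bound the curvature and prove Theorem \ref{thm-main}.

\section{Preliminary}

Norms on $\Sigma$ are taken in a fixed finite atlas, and the norm of a metric includes that of its inverse. On $N$, the bound $\|\bar g\|_{C^l}\le\Lambda$ means that every point is the origin of a chart in which $\bar g_{ab}$ and $\bar g^{ab}$ have $C^l$ norm at most $\Lambda$. The image of the chart is the unit ball or, near $\partial N$, its intersection with a closed half space. The derivatives of $X$ are measured in these charts.

In a chart meeting $\partial N$, we extend $\bar g_{ab}$ across the boundary by higher order reflection, and shrink and rescale the ball so that the extension remains uniformly positive. Thus we may assume that all charts are full unit balls. We identify $\Sigma$ with its image. In each chart it is a relatively closed embedded surface without boundary.

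Until the last proof, $C$ denotes a positive constant depending only on $C_0$, $\|g\|_{C^3}$ and $\|\bar g\|_{C^3}$, and $O(a)$ denotes a quantity bounded in absolute value by $Ca$.

\medskip

Let $h(V,W)=\bar g(\bar\nabla_V\nu,W)$ be the second fundamental form, which is of class $C^1$. Let $\kappa_1\ge\kappa_2$ be its eigenvalues and $H=\kappa_1+\kappa_2$. The Gauss and Codazzi equations read
\begin{align}
f:=\kappa_1\kappa_2&=\frac{R-\bar R}{2}+\overline{Ric}(\nu,\nu),\label{Gauss}\\
\nabla_lh_{ij}-\nabla_jh_{il}&=\bar R_{\nu ijl}=O(1).\label{Codazzi}
\end{align}
By (\ref{ellip}), $h$ is definite, and we choose $\nu$ so that $h>0$. Since $|\bar\nabla\nu|\le\kappa_1$ along unit tangent vectors, (\ref{Gauss}) gives
\begin{align}\label{f}
C^{-1}\le f\le C,\qquad \kappa_1\ge C^{-1},\qquad |\nabla f|\le C(1+\kappa_1)\le C\kappa_1.
\end{align}

\medskip

We quote two standard lemmas. The first consists of Whitehead's theorem on convex balls (see \cite[Chapter 5]{CE}) and the Jordan--Brouwer separation theorem.

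\begin{lemm}\label{ball}
There is $r\ge C^{-1}$ such that, in each chart, the open geodesic ball $B$ of radius $r$ about the origin is relatively compact, is diffeomorphic to $\mathbb{R}^3$, and has the following properties.
\begin{enumerate}
\item Any $x,y\in B$ are joined by a unique minimizing geodesic $[x,y]$. It lies in $B$ and depends continuously on $x$ and $y$.
\item If $S\subset B$ is a connected, relatively closed, embedded surface without boundary, then $B\setminus S$ has two components, and $S$ is the boundary of each in $B$.
\end{enumerate}
\end{lemm}

The second collects the interior estimates of Morrey--Nirenberg, Calder\'on--Zygmund and Schauder for linear equations; see \cite[Theorems 12.4, 9.11, 6.2 and 6.17]{GT}.

\begin{lemm}\label{linear}
Let $z\in C^2$ solve $a^{ij}z_{ij}=b$ in the unit disk of $\mathbb{R}^2$, where $\Lambda^{-1}\le(a^{ij})\le\Lambda$ and $|z|+|b|\le\Lambda$. On the concentric disk of radius $\frac12$ the following hold, with bounds depending only on $\Lambda$ and the exponents.
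\begin{enumerate}
\item $z$ is bounded in $C^{1,\alpha}$ for some $\alpha=\alpha(\Lambda)\in(0,1)$.
\item If $\|a^{ij}\|_{C^\beta}\le\Lambda$ for some $\beta>0$, then $z$ is bounded in $C^{1,\mu}$ for every $\mu<1$.
\item If $\|a^{ij}\|_{C^{q,\mu}}+\|b\|_{C^{q,\mu}}\le\Lambda$, then $z$ is bounded in $C^{q+2,\mu}$.
\end{enumerate}
\end{lemm}

\section{Total mean curvature}

This section is the only place where we use that $X$ is injective.

\begin{prop}\label{total}
Under the assumptions of Theorem \ref{thm-main},
\begin{align*}
\int_\Sigma H\,d\sigma\le C.
\end{align*}
\end{prop}

\begin{proof}
Fix $p\in\Sigma$, take a chart of $N$ centered at $p$, and let $B$ be as in Lemma \ref{ball}. Let $S$ be the component of $\Sigma\cap B$ containing $p$. It contains the intrinsic disk of radius $r$ about $p$, and $\Sigma$ is covered by at most $C$ such disks. So it suffices to bound $\int_SH\,d\sigma$.

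Since $S$ is connected, $\nu$ points out of the same component $\Omega$ of $B\setminus S$ at every point of $S$. Near $S$, let $\rho$ be the Euclidean signed distance to $S$, negative in $\Omega$, and let $n=D\rho$ be the Euclidean normal. For $\xi$ tangent to $S$,
\begin{align}\label{compare}
|\bar\nabla\rho|_{\bar g}\,h(\xi,\xi)=\bar\nabla^2\rho(\xi,\xi)=D^2\rho(\xi,\xi)+O(|\xi|^2).
\end{align}
Hence $H\le C(1+|k_1|+|k_2|)$, where $k_1,k_2$ are the Euclidean principal curvatures of $S$ with respect to $n$.

\medskip

We claim that $\Omega$ is geodesically convex. Fix $x\in\Omega$. The set of $y\in\Omega$ with $[x,y]\subset\Omega$ is open and contains $x$. If $y\in\Omega$ is a limit of such points, then the geodesic $\gamma=[x,y]$ lies in $\Omega\cup S$. Suppose that it meets $S$. There $\rho\circ\gamma$ has an interior local maximum, so $\gamma'$ is tangent to $S$ and $\bar\nabla^2\rho(\gamma',\gamma')\le0$. This contradicts (\ref{compare}), because $h>0$. The set is therefore also closed in $\Omega$, and the claim follows since $\Omega$ is connected.

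Now let $x,y\in S$, and parametrize $\gamma=[x,y]$ on $[0,1]$. By the claim and continuity, $\gamma$ lies in $\Omega\cup S$, so $\gamma'(0)\cdot n(x)\le0$. The geodesic equation gives $|\gamma''|\le C|x-y|^2$. By Taylor's formula, there is $C_1$ with $1\le C_1\le C$ such that
\begin{align}\label{support}
(y-x)\cdot n(x)\le C_1|y-x|^2\quad\text{for all }x,y\in S.
\end{align}
Letting $y\to x$, we find in particular that $k_i\ge-2C_1$.

\medskip

Set $\tau=1/(4C_1)$ and $\Phi(x,t)=x+tn(x)$ on $S\times(0,\tau)$. By (\ref{support}),
\begin{align*}
|\Phi(x,t)-y|^2\ge t^2+\tfrac12|x-y|^2\quad\text{for all }y\in S.
\end{align*}
So $x$ is the unique point of $S$ nearest to $\Phi(x,t)$, and $t$ is the distance. Thus $\Phi$ is injective. Moreover $1+tk_i\ge\max(\frac12,t|k_i|)$, so the Jacobian of $\Phi$ satisfies
\begin{align*}
(1+tk_1)(1+tk_2)\ge\frac t6\left(1+|k_1|+|k_2|\right)\ge\frac{tH}{C}.
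\end{align*}
The image of $\Phi$ lies in the Euclidean ball of radius $2$, and the Euclidean area element of $S$ is comparable to $d\sigma$. Integrating the Jacobian over $S\times(0,\tau)$ gives $\tau^2\int_SH\,d\sigma\le C$.
\end{proof}

\section{A priori estimate of the embedding}

For a Lipschitz function $w$ on $\Sigma$, put
\begin{align*}
Q(w)=H|\nabla w|^2-h(\nabla w,\nabla w)=\kappa_2w_1^2+\kappa_1w_2^2,
\end{align*}
where $w_i=dw(e_i)$ and $e_1,e_2$ are orthonormal principal directions for $\kappa_1,\kappa_2$. Since $\kappa_2=f/\kappa_1$, we have
\begin{align}\label{gradient}
|\nabla w|\le C\sqrt{HQ(w)}.
\end{align}
We shall estimate the Lipschitz function $v=\log\kappa_1$ by means of
\begin{align*}
m(s)=\int_{\{v>s\}}H\,d\sigma.
\end{align*}
Fix $s_0$ with $0\le s_0\le C$ and $e^{2s_0}\ge2\max f$. We begin with the energy inequality.

\begin{lemm}\label{energy}
For every $s>s_0$,
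\begin{align*}
\int_{\{v>s\}}Q(v)\,d\sigma\le Cm(s).
\end{align*}
\end{lemm}

\begin{proof}
On $U=\{v>s_0\}$ we have $\kappa_2\le\kappa_1/2$. Hence $\kappa_1$ and $\kappa_2$ are $C^1$ on $U$, and a positively oriented principal frame $(e_1,e_2)$ is locally $C^1$ and unique up to a common sign. The connection form $\omega=g(\nabla e_1,e_2)$ is therefore well defined on all of $U$. Locally it differs from the connection form of a $C^2$ frame by the differential of a $C^1$ angle, so the structure equation $d\omega=-\frac R2d\sigma$ holds weakly. Testing it with $\phi=(\kappa_1-e^s)_+$, which is Lipschitz and compactly supported in $U$, we get
\begin{align}\label{Stokes}
\int_{\{v>s\}}\omega\wedge d\kappa_1=-\int_\Sigma\frac R2\,\phi\,d\sigma\le Cm(s).
\end{align}

Write $\omega_l=\omega(e_l)$. In the principal frame, $\nabla_lh_{ii}=e_l(\kappa_i)$ and $\nabla_lh_{12}=(\kappa_1-\kappa_2)\omega_l$. By (\ref{Codazzi}),
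\begin{align*}
(\kappa_1-\kappa_2)\omega_1&=e_2(\kappa_1)+O(1)=\kappa_1v_2+O(1),\\
(\kappa_1-\kappa_2)\omega_2&=e_1(\kappa_2)+O(1)=-\kappa_2v_1+O(1).
\end{align*}
In the last equality we used $e_1(\kappa_2)=f_1/\kappa_1-\kappa_2v_1$ and (\ref{f}). It follows that
\begin{align*}
\omega\wedge d\kappa_1=\kappa_1(\omega_1v_2-\omega_2v_1)\,d\sigma
=\frac{\kappa_1}{\kappa_1-\kappa_2}\Big(Q(v)+O(|\nabla v|)\Big)d\sigma.
\end{align*}
The fraction lies in $[1,2]$, and by (\ref{gradient}) the error term is at most $\frac12Q(v)+CH$ in absolute value. Thus
\begin{align*}
\omega\wedge d\kappa_1\ge\Big(\tfrac12Q(v)-CH\Big)d\sigma,
\end{align*}
and the lemma follows from (\ref{Stokes}).
\end{proof}

Next we prove the Sobolev inequality.

\begin{lemm}\label{Sobolev}
For every Lipschitz function $w\ge0$ on $\Sigma$,
\begin{align*}
\int_\Sigma w^2H\,d\sigma\le C\int_\Sigma\big(|\nabla w|+w\big)d\sigma\cdot\int_\Sigma\Big(\sqrt{HQ(w)}+Hw\Big)d\sigma.
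\end{align*}
\end{lemm}

\begin{proof}
If $\eta$ belongs to a fixed partition of unity, then $\sqrt{HQ(\eta w)}\le\sqrt{HQ(w)}+CHw$. So we may assume that $w$ is compactly supported in a chart with coordinates $(x,y)$, and extend it by zero to $\mathbb{R}^2$.

Consider the $1$-form $\theta=h(\partial_x,\cdot)=h_{xx}dx+h_{xy}dy$. We have $|d\theta|\le CH$ by (\ref{Codazzi}). Since $\theta(e_i)=O(\kappa_i)$, we also have
\begin{align*}
|dw\wedge\theta|\le C\big(\kappa_2|w_1|+\kappa_1|w_2|\big)\le C\sqrt{HQ(w)}.
\end{align*}
Define
\begin{align*}
\psi(y)=\int_{-\infty}^y\max_xw(x,t)\,dt.
\end{align*}
Then $w\le\psi'(y)$ and $0\le\psi\le\iint|\partial_xw|\,dx\,dy$. As $h_{xx}>0$, Stokes' formula gives
\begin{align*}
\iint w^2h_{xx}\,dx\,dy&\le\int w\,\theta\wedge d\psi=\int\psi\,d(w\theta)\\
&\le C\int_\Sigma|\nabla w|\,d\sigma\cdot\int_\Sigma\Big(\sqrt{HQ(w)}+Hw\Big)d\sigma.
\end{align*}
The same holds with $x$ and $y$ exchanged, and $H\le C(h_{xx}+h_{yy})$.
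\end{proof}

The two lemmas and Proposition \ref{total} give the curvature bound.

\begin{theo}\label{thm-curvature}
Under the assumptions of Theorem \ref{thm-main}, we have $H\le C$ on $\Sigma$, where $C$ depends only on $C_0$, $\|g\|_{C^3}$ and $\|\bar g\|_{C^3}$.
\end{theo}

\begin{proof}
For $s>s_0$, let $w=(v-s)_+$ and
\begin{align*}
I(s)=\int_\Sigma wH\,d\sigma=\int_s^\infty m(t)\,dt.
\end{align*}
By (\ref{gradient}), the Cauchy--Schwarz inequality and Lemma \ref{energy},
\begin{align*}
\int_\Sigma|\nabla w|\,d\sigma\le C\int_\Sigma\sqrt{HQ(w)}\,d\sigma\le Cm.
\end{align*}
Also $\int_\Sigma w\,d\sigma\le e^{-s}I$, because $H>e^s$ where $w>0$. Lemma \ref{Sobolev} now yields
\begin{align*}
I^2\le m\int_\Sigma w^2H\,d\sigma\le Cm\,(m+e^{-s}I)(m+I)\le C\big(m^3+m^2I+e^{-s}mI^2\big).
\end{align*}

By Proposition \ref{total}, $m\le C$. Hence there is $s_1$ with $s_0<s_1\le C$ such that the term $Ce^{-s}mI^2$ is at most $\frac14I^2$ for $s\ge s_1$. Moreover $Cm^2I\le\frac14I^2+C^2m^4$. Using $m\le C$ once more, we obtain
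\begin{align*}
I^2\le Cm^3\quad\text{for }s\ge s_1.
\end{align*}
In particular $I(s_1)\le C$. The function $I$ is Lipschitz with $I'=-m$ almost everywhere, so $(I^{1/3})'\le-1/C$ almost everywhere on $\{s>s_1: I(s)>0\}$. Therefore $I(s_2)=0$ for some $s_2\le C$. This means that $\kappa_1\le e^{s_2}$ on $\Sigma$.
\end{proof}

What remains is a routine use of linear theory.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Constants may now depend on all the quantities listed in the theorem. Fix $p\in\Sigma$ and charts of $\Sigma$ and $N$ around $p$. The Gauss formula is
\begin{align}\label{formula}
\partial_{ij}X^a+A^a_{ij}=-h_{ij}\nu^a,\qquad
A^a_{ij}=\bar\Gamma^a_{bc}(X)\,\partial_iX^b\partial_jX^c-\Gamma^l_{ij}\partial_lX^a.
\end{align}
Since $X$ is isometric, $|DX|\le C$. By Theorem \ref{thm-curvature}, $|D^2X|+|D\nu|\le C$ as well. So on a disk of radius $C^{-1}$ about $p$, one component of $\nu$, say $\nu^3$, satisfies $|\nu^3|\ge C^{-1}$. After a reflection of the chart, we may assume $\nu^3<0$.

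Put $u=X^3$ and $M_{ij}=\partial_{ij}u+A^3_{ij}=|\nu^3|h_{ij}$. Then $C^{-1}\le(M_{ij})\le C$ by (\ref{f}) and Theorem \ref{thm-curvature}, and
\begin{align*}
\det(M_{ij})=F:=(\nu^3)^2f\det(g_{ij}).
\end{align*}
By (\ref{Gauss}) and (\ref{formula}), $A^a_{ij}$, $\nu^a$ and $F$ are functions of $(x,X,DX)$ with bounded $C^{k+1}$ norms. Let $(M^{ij})$ be the inverse of $(M_{ij})$. Differentiating $\log\det(M_{ij})=\log F$ once, we find that $z=\partial_lu$ solves
\begin{align}\label{linearized}
M^{ij}\partial_{ij}z=\partial_l\log F-M^{ij}\partial_lA^3_{ij}.
\end{align}
This equation is uniformly elliptic and its right hand side is bounded. We apply Lemma \ref{linear} repeatedly, halving the disk each time.

Part (1) bounds $u$ in $C^{2,\alpha}$, and hence $M^{ij}$ in $C^\alpha$. Part (2) then bounds $u$ in $C^{2,\mu}$. So $h_{ij}=M_{ij}/|\nu^3|$ is bounded in $C^\mu$, and by (\ref{formula}) $X$ is bounded in $C^{2,\mu}$.

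Suppose that $X$ is bounded in $C^{q+2,\mu}$ for some $0\le q<k$. Then $A^a_{ij}$, $\nu^a$ and $F$ are bounded in $C^{q+1,\mu}$, so the coefficients and the right hand side of (\ref{linearized}) are bounded in $C^{q,\mu}$. Part (3) bounds $u$ in $C^{q+3,\mu}$. As before, this bounds $h$ in $C^{q+1,\mu}$ and $X$ in $C^{q+3,\mu}$.

By induction, $X$ is bounded in $C^{k+2,\mu}$ on a disk of radius $C^{-1}$ about $p$. Since $p$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
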